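\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Stab}{Stab}

\title{Coarsely embeddable box spaces of special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every virtually compact special group has a box space which coarsely embeds into a Hilbert space. In particular, every closed hyperbolic $3$-manifold has a cofinal tower of finite covers which is coarsely embeddable and fails property A.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following.

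\begin{theorem}\label{thm:main}
Every virtually compact special group has a cofinal filtration whose box space coarsely embeds into a Hilbert space. Every finitely generated separable subgroup of such a group has a coarsely embeddable box space as well. These box spaces fail property A whenever the group is non-amenable.
\end{theorem}

A group is \emph{virtually compact special} if it has a finite index subgroup which is the fundamental group of a compact, non-positively curved cube complex that is special in the sense of Haglund and Wise \cite{HW}. The class contains right-angled Artin and Coxeter groups, limit groups, one-relator groups with torsion \cite{Wise}, and all hyperbolic groups acting geometrically on CAT(0) cube complexes \cite{Agol}. The separable subgroups include the finitely generated Bestvina--Brady groups, which need not be finitely presented.

\begin{definition}
Let $\Gamma$ be a finitely generated group. A \emph{filtration} of $\Gamma$ is a decreasing sequence $(N_n)$ of finite index normal subgroups with trivial intersection. It is \emph{cofinal} if every finite index subgroup contains some $N_n$. Its \emph{box space} is the coarse disjoint union of the Cayley graphs of the groups $\Gamma/N_n$, taken with respect to a fixed finite generating set of $\Gamma$. We call $\Gamma$ \emph{box embeddable} if the box space of some cofinal filtration coarsely embeds into a Hilbert space.
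\end{definition}

Coarse embeddability of a bounded geometry space implies the coarse Baum--Connes conjecture for it, and follows from property A \cite{Yu}. For box spaces, property A is completely understood: it holds exactly when the group is amenable \cite[Proposition 11.39]{Roe}. Coarse embeddability is more delicate. It forces the group to have the Haagerup property \cite[Proposition 11.26]{Roe}, but that property is equivalent only to the existence of a fibred coarse embedding \cite{CWW}. Thus $SL_2(\Z[1/p])$ has the Haagerup property, while all of its box spaces are expanders, by the congruence subgroup property and Selberg's theorem.

The first embeddable box space of a non-amenable group is due to Arzhantseva, Guentner and \v Spakula \cite{AGS}, who used iterated $\Z/2$-homology covers of a graph. It was the first bounded geometry space to separate property A from coarse embeddability. The method was developed by Ostrovskii \cite{Ost} and led to Osajda's coarsely embeddable groups without property A \cite{Osajda}. Khukhro treated other homology covers and certain semidirect products of free groups by amenable groups \cite{Kh1,Kh2}, and Cave, Dreesen and Khukhro treated wreath products with abelian lamps \cite{CDK}. In the other direction, box spaces of groups with the Haagerup property can fail to embed for subtler reasons than the presence of expanders \cite{AT,DK}.

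The argument of \cite{AGS} is one-dimensional: a mod $2$ chain in a graph remembers the endpoints of a path. In a cube complex, the parities with which a path crosses the hyperplanes need not remember its endpoints. So the hyperplanes of a finite cover give the right metric near the diagonal, but may fail to separate distant points. We overcome this with a permanence theorem.

\begin{theorem}\label{thm:products}
A graph product, over a finite graph, of box embeddable groups is box embeddable.
\end{theorem}

Once distant points are separated, the embeddings can be made almost isometric on any prescribed scale. The resulting estimate does not depend on the complex, or even on its dimension. For graphs it holds with $\varepsilon=0$ by \cite{AGS}.

\begin{theorem}\label{thm:cubes}
Let $Y_0$ be a compact connected non-positively curved cube complex with a special finite cover, and let $r,\varepsilon>0$. Every connected finite cover of $Y_0$ is covered by a finite regular cover $Y\to Y_0$ which admits a map $f\colon Y^{(0)}\to\ell^1$ with
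\[
\min\{d(x,y),r\}\leqslant\|f(x)-f(y)\|_1\leqslant(1+\varepsilon)\,d(x,y)
\]
for all vertices $x,y$. Here $d$ is the graph metric of the $1$-skeleton of $Y$.
\end{theorem}

\begin{corollary}\label{cor:manifolds}
Let $M$ be a closed hyperbolic manifold which has dimension $2$ or $3$, or which is arithmetic of simplest type. Then $M$ has a cofinal tower of finite regular covers whose coarse disjoint union embeds coarsely into a Hilbert space and does not have property A.
\end{corollary}

Here is the idea of the proof of Theorem \ref{thm:products}. Deleting a vertex writes a graph product as a semidirect product of a free product by a smaller graph product, which permutes the free factors. We make the free product finite by means of a homology cover. Its walls, which come from \cite{AGS}, bound the number and the size of the syllables of an element. They say nothing about how far away the corresponding free factors lie. For this we add a second family of walls, modelled on those of Cornulier, Stalder and Valette for wreath products \cite{CSV}. Since the free factors are indexed by cosets, the induction has to separate points from cosets, and not only from points. (The corresponding result for the infinite groups, that graph products preserve the Haagerup property, is in \cite{AD}.)

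Section \ref{sec:quotients} constructs the finite quotients, and Section \ref{sec:walls} puts walls on them. The results above are deduced in Section \ref{sec:results}. Section \ref{sec:questions} records consequences for Roe algebras, and what remains open.

\section{Constructing finite quotients}\label{sec:quotients}

\subsection{Terminology}
Each finitely generated group comes with a finite generating set. Its quotients carry the left invariant word metric $d$ given by the images of the generators, and we write $|g|=d(1,g)$. For a group $K$, the subgroup generated by all squares is denoted by $K^{(2)}$. A subgroup is \emph{separable} if it is an intersection of finite index subgroups.

Let $f_n\colon X_n\to Z_n$ be maps from finite connected graphs to metric spaces. We call them \emph{uniform coarse embeddings} if they have a common Lipschitz constant, and for every $t$ there is $R$ such that, for all $n$,
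\[
d(f_n(x),f_n(y))\leqslant t\quad\Longrightarrow\quad d(x,y)\leqslant R.
\]
As the graphs are finite, it suffices to check this implication for $n$ large in terms of $t$. The coarse disjoint union of the $X_n$ coarsely embeds into a Hilbert space if and only if the $X_n$ admit uniform coarse embeddings into a Hilbert space.

\subsection{Graph products}\label{sub:products}
Consider a finite simplicial graph with vertex set $V$, and finitely generated groups $A_v$, $v\in V$. The \emph{graph product} $W$ is the quotient of the free product of the $A_v$ in which the groups at adjacent vertices commute. We generate it by the union of the generating sets of the $A_v$. For $J\subseteq V$, the subgroup $W_J$ generated by the $A_v$ with $v\in J$ is the graph product over the subgraph spanned by $J$. If the $A_v$ are residually finite, so is $W$ \cite{Green}. The image of $W_J$ in a quotient $Q$ is denoted by $Q_J$.

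Fix $v\in V$. Put $A=A_v$ and $W'=W_{V\setminus\{v\}}$, and let $H\leqslant W'$ be the subgroup generated by the groups at the neighbours of $v$. Then $W$ is the quotient of $W'*A$ in which $A$ commutes with $H$.

Let $W'\to Q'$ and $A\to\bar A$ be finite quotients, and let $\bar H\leqslant Q'$ be the image of $H$. We refer to the elements of
\[
L=Q'/\bar H
\]
as \emph{letters}. Thus letters are subsets of $Q'$. Let $F$ be the free product of copies $\bar A_\ell$ of $\bar A$, indexed by $\ell\in L$. The group $Q'$ acts on $F$ by permuting the copies; we write this action as $f\mapsto{}^xf$.

The semidirect product $F\rtimes Q'$ is the quotient of $Q'*\bar A$ in which $\bar A$ commutes with $\bar H$. Indeed, mutually inverse homomorphisms are obtained by matching the copy of $a\in\bar A$ in $\bar A_{x\bar H}$ with $xax^{-1}$. Consequently:
\begin{equation}\label{eq:universal}
\parbox{0.85\textwidth}{$W$ surjects onto $F\rtimes Q'$, and a homomorphism defined on $W$ factors through $F\rtimes Q'$ as soon as its restrictions to $W'$ and $A$ factor through $Q'$ and $\bar A$.}
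\end{equation}

For $M\subseteq L$, let $F_M$ be the subgroup generated by the $\bar A_\ell$ with $\ell\in M$. Every $u\in F$ has a unique reduced form $u=a_1\cdots a_j$, with $1\neq a_i\in\bar A_{\ell_i}$ and $\ell_i\neq\ell_{i+1}$. We call $\ell_1,\dots,\ell_j$ the letters of $u$, and put $\|u\|=j$.

The next lemma is the familiar argument with commuting retractions; compare \cite{Min}.

\begin{lemma}\label{lem:K}
Let $m\geqslant1$. Every finite index subgroup of $F$ contains a finite index characteristic subgroup $K$ of $F$ such that, for all $M_1,M_2\subseteq L$ and all $u\in F$ with $\|u\|\leqslant m$,
\begin{equation}\label{eq:K}
u\in KF_{M_1}F_{M_2}\quad\Longrightarrow\quad u\in F_{M_1}F_{M_2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the intersection of the kernels of all homomorphisms from $F$ to the symmetric group of degree $n$. It has finite index and is preserved by every endomorphism of $F$. Since $F$ is residually finite, for large $n$ it lies in the given subgroup and contains no $u\neq1$ with $\|u\|\leqslant4m$.

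Let $\rho_1,\rho_2,\rho_{12}$ be the retractions of $F$ onto $F_{M_1},F_{M_2},F_{M_1\cap M_2}$ which kill the other factors. For $a\in F_{M_1}$ and $b\in F_{M_2}$ we have $\rho_1(ab)=a\rho_{12}(b)$ and $\rho_2(ab)=\rho_{12}(a)b$, so that
\[
ab=\rho_1(ab)\,\rho_{12}(ab)^{-1}\rho_2(ab).
\]
Hence, if $u\in Kab$, the element $u^{-1}\rho_1(u)\rho_{12}(u)^{-1}\rho_2(u)$ belongs to $K$. It has at most $4m$ syllables, so it is trivial. Therefore $u=\rho_1(u)\rho_{12}(u)^{-1}\cdot\rho_2(u)$ lies in $F_{M_1}F_{M_2}$.
\end{proof}

Fix $m$ and $K$ as in the lemma. The finite quotient of $W$ that we shall use is
\[
Q=P\rtimes Q',\qquad\text{where}\quad P=F/K^{(2)}.
\]
We identify $Q$ with the set $P\times Q'$ by writing $px$ as $(p,x)$. The image of $F_M$ in $P$ is denoted by $P_M$, and elements of $F$ keep their names in $P$.

For $J\subseteq V$, put $J'=J\setminus\{v\}$. Then $Q_J=P_{M_0}\rtimes Q'_{J'}$, where $M_0$ is empty if $v\notin J$, and is the $Q'_{J'}$-orbit of the letter $\bar H$ otherwise. It follows that every left coset of $Q_J$ has the form
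\begin{equation}\label{eq:coset}
fP_M\times D,\qquad f\in F,\quad M\subseteq L,\quad D\text{ a left coset of }Q'_{J'}.
\end{equation}

\subsection{The homology cover}
Let $T$ be the Bass--Serre tree of $F$. It has an \emph{element vertex} for each $f\in F$, a \emph{coset vertex} for each coset $f\bar A_\ell$, and an edge $(f,\ell)$ joining $f$ to $f\bar A_\ell$. We say that this edge has letter $\ell$. A path starting and ending at element vertices spells an element of $F$. If it has length $2j$ and does not backtrack, it spells a reduced word with $j$ syllables.

Taking $M_1=M_2=\emptyset$ in \eqref{eq:K}, we see that $K$ contains no $u\neq1$ with $\|u\|\leqslant m$. So $K$ acts freely on $T$, and
\[
B=K\backslash T
\]
is a finite connected graph with fundamental group $K$ and with no cycle of length at most $2m$. We write $\bar f$ for the image in $B$ of the element vertex $f$. Paths in $B$ spell elements of $F$ by lifting them to $T$.

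For $f\in F$, let $c(f)$ be the mod $2$ chain in $B$ traced by the path from $1$ to $f$ in $T$. We identify such chains with sets of edges. The group $Q$ acts on $B$, and
\begin{equation}\label{eq:cocycle}
\partial c(f)=\bar1+\bar f,\qquad c(ff')=c(f)+f\cdot c(f'),\qquad c({}^xf)=x\cdot c(f)
\end{equation}
for $f,f'\in F$ and $x\in Q'$. On $K$, the map $c$ is the natural homomorphism onto $H_1(B;\Z/2)$, whose kernel is $K^{(2)}$. Hence \emph{$c$ descends to an injective map on $P$}. In other words, $P$ is the set of element vertices of the $\Z/2$-homology cover of $B$.

Given $f\in F$ and $M\subseteq L$, let $\Sigma=\Sigma(f,M)$ be the connected subgraph of $B$ consisting of $\bar f$ and the images of the edges $(fh,\ell)$ with $h\in F_M$ and $\ell\in M$. Three observations follow directly from the definition:
\begin{itemize}
\item all edges of $B$ at a coset vertex of $\Sigma$ belong to $\Sigma$;
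\item an edge at an element vertex of $\Sigma$ belongs to $\Sigma$ exactly when its letter is in $M$;
\item for $p\in fP_M$, the chains $c(p)$ and $c(f)$ agree outside $\Sigma$.
\end{itemize}
The following lemma extends the comparison of the two metrics in \cite{AGS} from points to cosets.

\begin{lemma}\label{lem:short}
Suppose that $c(f)$ has $k\leqslant m$ edges outside $\Sigma=\Sigma(f,M)$. Then there is $u\in F$ such that:
\begin{itemize}
\item[(i)] $\|u\|=k/2$, and either $u=1$ or the last letter of $u$ is not in $M$;
\item[(ii)] the part of $c(f)$ outside $\Sigma$ is the embedded path from $\bar1$ that spells $u$, and no coset vertex of this path lies in $\Sigma$;
\item[(iii)] $fP_M=uP_M$.
\end{itemize}
\end{lemma}

\begin{proof}
We first note that two vertices of $\Sigma$ cannot be joined by a non-trivial, non-backtracking path of length at most $m$ having no edge in $\Sigma$. The endpoints of such a path would be element vertices. It would spell a reduced word lying in $KF_M$ whose first letter is not in $M$, contrary to \eqref{eq:K}.

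Let $c'$ be the part of $c(f)$ outside $\Sigma$. It is a forest, since $B$ has no short cycles. By the preceding paragraph, each of its components has at most one vertex in $\Sigma$. As $\partial c(f)=\bar1+\bar f$ and $\bar f\in\Sigma$, a vertex outside $\Sigma$ has odd degree in $c'$ if and only if it is $\bar1$. A tree with an edge has at least two leaves. We conclude that $c'$ is empty if $\bar1\in\Sigma$, and that otherwise $c'$ is a single embedded path from $\bar1$ to $\Sigma$, meeting $\Sigma$ only at its end. In the second case, that end is an element vertex and the letter of the last edge is not in $M$. The element $u$ spelled by $c'$ thus satisfies (i) and (ii).

The chain $c(f)+c(u)$ is supported in $\Sigma$ and has boundary $\bar u+\bar f$. Since $\Sigma$ is connected, this chain is traced by some path in $\Sigma$ from $\bar u$ to $\bar f$: take any such path and insert loops. The path spells an element $h\in F_M$, and $c(uh)=c(f)$ by \eqref{eq:cocycle}. So $uh=f$ in $P$, which gives (iii).
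\end{proof}

\section{Walls}\label{sec:walls}

We describe wall structures through their half-spaces, to which we give weights.

\begin{definition}
A \emph{wall system} on a finite group $Q$ is a function $w$ from the subsets of $Q$ to $[0,\infty)$ which is invariant under left translations. For $x\in Q$ and a non-empty set $C\subseteq Q$, put
\[
\sigma(x,C)=\sum\{w(U)\mid x\in U,\ U\cap C=\emptyset\},
\]
and write $\sigma(x,y)=\sigma(x,\{y\})$.
\end{definition}

By invariance, the total weight of the sets containing a given point does not depend on that point. Hence $\sigma(x,y)=\sigma(y,x)$, and
\begin{equation}\label{eq:l1}
2\sigma(x,y)=\sum_U w(U)\,|1_U(x)-1_U(y)|.
\end{equation}
In particular, $\sigma$ is a left invariant pseudo-metric.

\begin{definition}\label{def:walled}
A collection $\mathcal J$ of subgroups of a finitely generated group $\Gamma$ is \emph{walled} if there is a non-decreasing function $R\colon[0,\infty)\to[0,\infty)$ with the following property. For every $r>0$ and every finite index subgroup $\Gamma_0\leqslant\Gamma$, there are a finite quotient $Q$ of $\Gamma$, with kernel contained in $\Gamma_0$, and a wall system on $Q$ such that:
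\begin{itemize}
\item[(W1)] $\sigma(1,s)\leqslant1$ for every generator $s$ of $\Gamma$;
\item[(W2)] if $C$ is a left coset of the image of a member of $\mathcal J$, and $\sigma(1,C)\leqslant t\leqslant r$, then $d(1,C)\leqslant R(t)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:equivalence}
For a finitely generated residually finite group $\Gamma$, the following are equivalent:
\begin{itemize}
\item[(a)] $\Gamma$ is box embeddable;
\item[(b)] the collection consisting of the trivial subgroup is walled;
\item[(c)] the quotients by some cofinal filtration admit uniform coarse embeddings into $\ell^1$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (a). Let $f\colon Q\to\mathcal H$ be one of the uniform coarse embeddings, all of which we rescale to be $1$-Lipschitz. A finite subset of a Hilbert space embeds isometrically into $L^1$, so there are numbers $\kappa(U)\geqslant0$ with
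\[
\|f(x)-f(y)\|=\sum_U\kappa(U)\,|1_U(x)-1_U(y)|.
\]
Put $w(U)=\frac{2}{|Q|}\sum_{g\in Q}\kappa(gU)$. By \eqref{eq:l1}, $\sigma(x,y)$ is the average over $g$ of $\|f(gx)-f(gy)\|$. This gives (W1), and it gives (W2) with a function $R$ independent of $Q$. As the filtration is cofinal, (b) follows.

Assume (b). Apply Definition \ref{def:walled} successively, with $r=n$ and with $\Gamma_0$ the intersection of the previous kernel and of all subgroups of index at most $n$. The kernels form a cofinal filtration. By \eqref{eq:l1}, the maps $x\mapsto(w(U)1_U(x))_U$ are uniform coarse embeddings of the quotients into $\ell^1$.

Finally, (c) implies (a) because $\ell^1$ coarsely embeds into a Hilbert space.
\end{proof}

We return to the setting of Section \ref{sec:quotients}. Suppose that $Q'$ and $\bar A$ carry wall systems $w'$ and $w_A$, with associated functions $\sigma'$ and $\sigma_A$. We build two wall systems on $Q=P\rtimes Q'$.

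\subsection{Walls coming from $Q'$}
For a non-empty set $U\subseteq Q'$, let $L(U)$ be the set of letters which meet $U$. Define
\[
w_1\bigl(pP_{L(U)}\times U\bigr)=w'(U)\qquad(p\in P),
\]
and let $w_1$ vanish on all other sets. This function is invariant under $Q$, because ${}^xP_{L(U)}=P_{L(xU)}$. Among the sets above, those containing the identity are the $P_{L(U)}\times U$ with $1\in U$. Therefore
\begin{equation}\label{eq:sigma1}
\sigma_1(1,C)=\sum\bigl\{w'(U)\bigm| 1\in U,\ (P_{L(U)}\times U)\cap C=\emptyset\bigr\}.
\end{equation}

\subsection{Walls coming from the homology cover}
We first assign weights $\mu(Z)$ to sets $Z$ of edges of $B$, as the sum of two contributions.
\begin{itemize}
\item Each single edge receives weight $1/4$.
\item Let $b$ be a coset vertex of $B$, and choose $f,\ell$ so that $b$ is the image of $f\bar A_\ell$. The edges at $b$ are the images of the edges $(fa,\ell)$, and so are parametrised bijectively by $a\in\bar A$. For every $U\subseteq\bar A$, the set of edges parametrised by $U$ receives weight $w_A(U)/4$.
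\end{itemize}
Another choice of $f$ changes the parametrisation by a left translation of $\bar A$. So $\mu$ is well defined, and it is invariant under $Q$.

Each set $Z$ divides $Q$ into two half-spaces, according to the parity of $|c(p)\cap Z|$ at the point $(p,x)$. Let $Z$ contribute $\mu(Z)$ to the weight of each of them. By \eqref{eq:cocycle}, the resulting function $w_2$ is a wall system. Since $c(1)=0$,
\begin{equation}\label{eq:sigma2}
\sigma_2(1,C)=\sum\bigl\{\mu(Z)\bigm| |c(p)\cap Z|\text{ is odd for all }(p,x)\in C\bigr\}.
\end{equation}

\subsection{Comparison with the word metric}
Let $w=w_1+w_2$, so that $\sigma=\sigma_1+\sigma_2$.

\begin{proposition}\label{prop:lipschitz}
If $w'$ and $w_A$ satisfy {\rm(W1)}, so does $w$.
\end{proposition}

\begin{proof}
For a generator $s$ of $W'$ we have $\sigma_1(1,s)=\sigma'(1,s)\leqslant1$ and $\sigma_2(1,s)=0$.

Let $a$ be a generator of $A$ with non-trivial image. This image lies in the factor indexed by the letter $\bar H$, which belongs to $L(U)$ whenever $1\in U$. Hence $\sigma_1(1,a)=0$. The chain $c(a)$ consists of two edges at one coset vertex, parametrised by $1$ and $a$. By \eqref{eq:sigma2} and \eqref{eq:l1},
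\[
\sigma_2(1,a)=\tfrac12+\tfrac14\cdot2\sigma_A(1,a)\leqslant1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:proper}
Let $r>0$ and assume that $m\geqslant4r$. Suppose that $w'$ satisfies {\rm(W2)} for the subgroups $W_J$, $J\subseteq V\setminus\{v\}$, with parameter $r$ and function $R'$. Suppose that $w_A$ satisfies {\rm(W2)} for the trivial subgroup, with parameter $2r$ and function $R_A$. Then $w$ satisfies {\rm(W2)} for all the subgroups $W_J$, $J\subseteq V$, with parameter $r$ and function
\[
R(t)=2t\bigl(2R'(t)+R_A(2t)\bigr)+R'(t).
\]
\end{proposition}

\begin{proof}
Let $C=fP_M\times D$ be a coset as in \eqref{eq:coset}, with $\sigma(1,C)\leqslant t\leqslant r$. Put $\Sigma=\Sigma(f,M)$. We find a short element of $C$ in four steps.

\emph{There are few syllables.} An edge of $c(f)$ outside $\Sigma$ belongs to $c(p)$ for every $p\in fP_M$. It therefore contributes at least $1/4$ to \eqref{eq:sigma2}, and so there are at most $4t\leqslant m$ such edges. Lemma \ref{lem:short} provides a reduced word
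\[
u=a_1\cdots a_j,\qquad a_i\in\bar A_{\ell_i},\qquad j\leqslant2t,
\]
with $C=uP_M\times D$.

\emph{The syllables are small.} Let $b_i$ be the $i$-th coset vertex of the path spelling $u$. It is not in $\Sigma$. So, for every $p\in uP_M$, the chain $c(p)$ has exactly two edges at $b_i$, and for a suitable parametrisation they correspond to $1$ and $a_i$. The sets of edges at $b_i$ thus contribute at least $\frac14\cdot2\sigma_A(1,a_i)$ to \eqref{eq:sigma2}. Hence $\sigma_A(1,a_i)\leqslant2t$, and $a_i$ has length at most $R_A(2t)$ in $\bar A$.

\emph{The letters are nearby.} Fix $i$, and let $U\subseteq Q'$ contain $1$ and be disjoint from the coset $\ell_i$. We claim that $P_{L(U)}\times U$ is disjoint from $C$. If not, then $u\in P_{L(U)}P_M$ in $P$, and \eqref{eq:K} gives $u\in F_{L(U)}F_M$ in $F$. The reduced form of an element of $F_{L(U)}F_M$ consists of syllables with letters in $L(U)$, followed by syllables with letters in $M$. Since $\ell_j\notin M$, all the letters of $u$ belong to $L(U)$. This contradicts $\ell_i\cap U=\emptyset$, and proves the claim.

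It now follows from \eqref{eq:sigma1} that $\sigma'(1,\ell_i)\leqslant t$. The subgroup $H$ is one of the $W_J$ with $v\notin J$. So $\ell_i=x_i\bar H$ for some $x_i\in Q'$ with $|x_i|\leqslant R'(t)$.

\emph{The coset $D$ is nearby.} If $1\in U$ and $U\cap D=\emptyset$, then $P_{L(U)}\times U$ is disjoint from $C$. Hence $\sigma'(1,D)\leqslant t$, and $D$ contains an element $x$ with $|x|\leqslant R'(t)$.

In $Q$, the syllable $a_i$ is the conjugate by $x_i$ of an element of $\bar A$ of length at most $R_A(2t)$. The element $a_1\cdots a_jx$ of $C$ therefore has length at most $R(t)$.
\end{proof}

\section{Results}\label{sec:results}

\begin{proposition}\label{prop:induction}
If all the vertex groups $A_v$ are box embeddable, then the collection $\{W_J\mid J\subseteq V\}$ of subgroups of $W$ is walled.
\end{proposition}

\begin{proof}
We use induction on the number of vertices, the case of the empty graph being trivial. Choose $v\in V$ and keep the notation of Section \ref{sub:products}. The inductive hypothesis provides a function $R'$ for $W'$, and Lemma \ref{lem:equivalence} provides a function $R_A$ for $A$.

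Let $r>0$ and a finite index subgroup $W_0\leqslant W$ be given. Let $\theta$ be a homomorphism from $W$ to a finite group with $\ker\theta\subseteq W_0$. Choose $Q'$ and $\bar A$, with their wall systems, as in Definition \ref{def:walled}. We use the parameters $r$ and $2r$ respectively, and the subgroups $W'\cap\ker\theta$ and $A\cap\ker\theta$. By \eqref{eq:universal}, $\theta$ factors through $F\rtimes Q'$.

Take an integer $m\geqslant4r$, and choose $K$ as in Lemma \ref{lem:K}, inside the kernel of the induced homomorphism on $F$. Then $\theta$ factors through $Q$, so the kernel of $W\to Q$ lies in $W_0$. Propositions \ref{prop:lipschitz} and \ref{prop:proper} give (W1) and (W2), with a function $R$ that depends only on $R'$ and $R_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
The graph product is residually finite, and $W_\emptyset$ is trivial. Apply Proposition \ref{prop:induction} and Lemma \ref{lem:equivalence}.
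\end{proof}

It is in the next two lemmas that cofinality is needed.

\begin{lemma}\label{lem:subgroup}
Let $(N_n)$ be a cofinal filtration of $\Gamma$, and let $\Lambda\leqslant\Gamma$ be finitely generated and separable. Then the inclusions $\Lambda/(\Lambda\cap N_n)\to\Gamma/N_n$ are uniform coarse embeddings. If $\Lambda$ is a retract of a finite index subgroup of $\Gamma$, then it is separable, and the filtration $(\Lambda\cap N_n)$ is cofinal in $\Lambda$.
\end{lemma}

\begin{proof}
The inclusions have a common Lipschitz constant. Fix $t$, and let $E$ be the ball of radius $t$ about $1$ in $\Gamma$. By separability and cofinality, $E\cap\Lambda N_n=E\cap\Lambda$ for large $n$. For such $n$, an element of $\Lambda$ whose image in $\Gamma/N_n$ has length at most $t$ is congruent modulo $\Lambda\cap N_n$ to an element of the finite set $E\cap\Lambda$. Its length in $\Lambda/(\Lambda\cap N_n)$ is therefore bounded independently of $n$.

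Now let $\rho\colon\Gamma_0\to\Lambda$ be a retraction from a finite index subgroup. The set $\Lambda=\{g\in\Gamma_0\mid\rho(g)=g\}$ is closed in the profinite topology, because $\Gamma$ is residually finite. If $\Lambda_0\leqslant\Lambda$ has finite index, then $N_n\subseteq\rho^{-1}(\Lambda_0)$ for large $n$, and so $\Lambda\cap N_n\subseteq\Lambda_0$.
\end{proof}

\begin{lemma}\label{lem:extension}
A group with a box embeddable subgroup of finite index is box embeddable.
\end{lemma}

\begin{proof}
Let $\Gamma_0\leqslant\Gamma$ be the subgroup. By Lemma \ref{lem:subgroup} we may assume that it is normal. Let $(N_n)$ be a cofinal filtration of $\Gamma_0$ with embeddable box space, and let $g_1,\dots,g_k$ be coset representatives for $\Gamma_0$ in $\Gamma$. Put $N_n^i=g_iN_ng_i^{-1}$ and $M_n=\bigcap_iN_n^i$. Then $(M_n)$ is a cofinal filtration of $\Gamma$. For each $i$, the groups $\Gamma_0/N_n^i$ admit uniform coarse embeddings into a Hilbert space, since conjugation by $g_i$ is a bi-Lipschitz automorphism of $\Gamma_0$.

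We claim that the diagonal maps $\Gamma_0/M_n\to\prod_i\Gamma_0/N_n^i$ are uniform coarse embeddings. They have a common Lipschitz constant. Given $t$, choose a finite index normal subgroup $M$ of $\Gamma$ which contains no non-trivial element of $\Gamma_0$ of length at most $2t$. For large $n$, all the $N_n^i$ lie in $M$. Suppose that $\gamma\in\Gamma_0$ is congruent modulo $N_n^i$ to an element $\gamma_i$ of length at most $t$, for each $i$. The $\gamma_i$ are then congruent to each other modulo $M$, hence equal. So $\gamma$ is congruent to $\gamma_1$ modulo $M_n$, and the claim follows.

Finally, the inclusions $\Gamma_0/M_n\to\Gamma/M_n$ are uniform coarse embeddings by Lemma \ref{lem:subgroup}, and their images are coarsely dense, uniformly in $n$. Thus the box space of $(M_n)$ coarsely embeds into a Hilbert space.
\end{proof}

We use two results of Haglund and Wise \cite{HW}.
\begin{itemize}
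\item A virtually compact special group has a finite index subgroup which is a retract of a finite index subgroup of a finitely generated right-angled Artin group.
\item If a compact non-positively curved cube complex has a special finite cover, then the stabilisers of the hyperplanes of its universal cover are separable in its fundamental group.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Z$ is box embeddable: map $\Z/n!$ to a round circle of length $n!$. By Theorem \ref{thm:products}, finitely generated right-angled Artin groups are box embeddable. By the first result of Haglund and Wise, together with Lemmas \ref{lem:subgroup} and \ref{lem:extension}, so is every virtually compact special group. The statement on separable subgroups follows from Lemma \ref{lem:subgroup}. The failure of property A is \cite[Proposition 11.39]{Roe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
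Let $X$ be the universal cover of $Y_0$, and put $\Gamma=\pi_1(Y_0)$. Theorem \ref{thm:main} and Lemma \ref{lem:equivalence} give a cofinal filtration $(N_n)$ of $\Gamma$ whose quotients embed uniformly coarsely into $\ell^1$. The $1$-skeleta of the covers $Y_n=N_n\backslash X$ are quasi-isometric to these quotients, with constants independent of $n$. So there are $1$-Lipschitz maps $f_n\colon Y_n^{(0)}\to\ell^1$ and a number $R$ such that, for all $n$,
\begin{equation}\label{eq:far}
d(x,y)>R\quad\Longrightarrow\quad\|f_n(x)-f_n(y)\|_1\geqslant r/\varepsilon.
\end{equation}

Up to the action of $\Gamma$, only finitely many pairs of distinct hyperplanes $\mathfrak h,\mathfrak h'$ of $X$ are crossed by a common edge path of length at most $R$. If $\mathfrak h'=\gamma\mathfrak h$ for such a pair, separability gives a finite index normal subgroup $N$ with $\gamma\notin N\Stab(\mathfrak h)$. Intersecting these subgroups, we obtain a finite index normal subgroup $\Gamma_1$ such that the members of each of these pairs lie in different $\Gamma_1$-orbits.

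Let $I$ be the finite set of $\Gamma_1$-orbits of hyperplanes, and fix a vertex $x_0$ of $X$. Define $\pi\colon X^{(0)}\to(\Z/2)^I$ by counting modulo $2$, in each orbit, the hyperplanes which separate a vertex from $x_0$. Regard $(\Z/2)^I$ as a subset of $\ell^1$. Then $\pi$ is $1$-Lipschitz. It preserves all distances that are at most $R$, because a geodesic edge path crosses no hyperplane twice.

For $\gamma\in\Gamma_1$ we have $\pi(\gamma x)=\pi(\gamma x_0)+\pi(x)$ in $(\Z/2)^I$. So $\pi$ is invariant under $\Gamma_1^{(2)}$. Choose $n$ so large that $N_n\subseteq\Gamma_1^{(2)}$ and that $Y=Y_n$ covers the given finite cover. Then $\pi$ descends to $Y$, where it is still $1$-Lipschitz and still preserves distances that are at most $R$. The map $f=\pi\oplus\varepsilon f_n$ is $(1+\varepsilon)$-Lipschitz. The required lower bound comes from $\pi$ if $d(x,y)\leqslant R$, and from \eqref{eq:far} otherwise.
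\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manifolds}]
The group $\pi_1(M)$ is hyperbolic and acts geometrically on a CAT(0) cube complex. This is classical in dimension $2$, follows from \cite{KM,BW} in dimension $3$, and is proved in \cite{BHW} in the arithmetic case. So it is virtually compact special \cite{Agol}, and it is non-amenable. The finite regular covers of $M$ are quasi-isometric to their deck groups with uniform constants. Apply Theorem \ref{thm:main}.
\end{proof}

\section{C*-algebraic context and questions}\label{sec:questions}

\subsection{Roe algebras}
Let $X$ be one of the box spaces of Theorem \ref{thm:main}, for a non-amenable group. Then $X$ satisfies the coarse Baum--Connes conjecture \cite{Yu}, and its maximal and reduced uniform Roe algebras have the same $K$-theory \cite{SW}. On the other hand, its uniform Roe algebra contains non-compact ghost operators \cite{RW}. Groups with coarsely equivalent box spaces are quasi-isometric \cite{KV}, so Corollary \ref{cor:manifolds} gives a different coarse type with these properties in each dimension. Coarse embeddability of a box space has recently been expressed as a-T-menability of the associated Higson--Lafforgue--Skandalis groupoid \cite{QSWZ}, and Theorem \ref{thm:main} supplies examples for that theory.

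\subsection{What remains open}
We have not characterised the groups which have an embeddable box space. Theorems \ref{thm:main} and \ref{thm:products} give sufficient conditions, and the example of $SL_2(\Z[1/p])$ shows that the necessary condition, the Haagerup property, is not enough. A natural test case is that of lattices in $SU(n,1)$ with $n\geqslant2$. They have the Haagerup property, but our method does not reach them.

Our embeddings are also not bi-Lipschitz, since the diameter of the cover in Theorem \ref{thm:cubes} is far larger than $r$. For graphs, Ostrovskii \cite{Ost} found families of large girth with uniformly bounded distortion in $\ell^1$. Does every closed hyperbolic $3$-manifold have finite covers, with injectivity radius tending to infinity, which embed into $L^1$ with uniformly bounded distortion?

\end{document}
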